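\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oJ}{{\overline J}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\frj}{{\mathfrak j}}

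\begin{document}

\title[Line bundles on compactified Jacobians]{Hecke modifications and cohomology of line bundles on compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arinkin's formula for the direct image of the Poincar\'e bundle on $J\times\oJ$, where $J$ and $\oJ$ are the Jacobian and the compactified Jacobian of an integral curve with planar singularities. The proof works in any characteristic. It does not deform the curve, and it does not assume the formula for smooth curves.
\end{abstract}

\maketitle

\section*{Introduction}

For the Jacobian $J$ of a smooth projective curve of genus $g$, the cohomology of all topologically trivial line bundles is contained in one formula of Mumford (\cite[Section III.13]{Mumford}):
\begin{equation}
Rp_{1,*}P\simeq O_\zeta[-g].
\label{eq:mumford}
\end{equation}
In it, $P$ is the Poincar\'e bundle on $J\times J$ and $\zeta\in J$ is the origin.

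When the curve $C$ is integral but singular, $P$ is a line bundle on $J\times\oJ$, where $\oJ$ is the compactified Jacobian. D.~Arinkin proved in \cite{Arinkin} that \eqref{eq:mumford} remains true if the singularities are planar. He deduced that the Fourier--Mukai functor from $J$ to $\oJ$ is fully faithful and that $J\simeq\mathrm{Pic}^0(\oJ)$; the latter was known for curves with double points (\cite{EGK}).

Arinkin's proof takes place over the moduli stack of curves with planar singularities. It bounds the support of $Rp_{1,*}P$ in terms of the geometric genus, and it bounds the codimension of the locus of curves of given geometric genus. Together with duality and a computation of the dualizing sheaf of $\oJ$, these bounds show that the universal direct image is a shifted Cohen--Macaulay sheaf, which is then identified by restriction to smooth curves. The later treatments that we know of, by M.~Melo, A.~Rapagnetta and F.~Viviani for reduced curves (\cite{MRV}) and by Arinkin and R.~Fedorov for degenerate abelian schemes (\cite{AF}), also rest on a family with such a codimension bound.

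In this paper, we prove the formula without varying $C$. The model is Mumford's proof that a non-trivial $L\in\mathrm{Pic}^0(A)$ on an abelian variety $A$ has no cohomology (\cite[Section II.8, (vii)]{Mumford}): he factors the identity of $A$ through the addition $A\times A\to A$ and applies the K\"unneth formula. There is no addition on $\oJ$, but a smooth point $c\in C$ gives a rational map
\[
C\times\oJ\dashrightarrow\oJ:(x,F)\mapsto F(c-x),
\]
which is the identity on $\{c\}\times\oJ$. The Hecke correspondence resolves this map, and we show that it has the same coherent cohomology as $C\times\oJ$. Writing $P_L$ for the restriction of $P$ to $\{L\}\times\oJ$, we find that restriction to $c$ gives a \emph{surjection}
\[
H^\bullet(C,L^{-1})\otimes H^\bullet(\oJ,P_L)\to H^\bullet(\oJ,P_L).
\]
If $L\not\simeq O_C$, this map is zero, because $H^0(C,L^{-1})=0$. Thus $P_L$ has no cohomology. When $L$ varies, the same argument shows that the ideal of $\zeta$ annihilates every $R^ip_{1,*}P$, and \eqref{eq:mumford} then follows by base change to $\zeta$.

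\begin{remarks*}
(i) Apart from the existence of $\oJ$, the only fact about it that we quote is the theorem of Altman, Iarrobino and Kleiman (Theorem~\ref{th:AIK}), which is also an input of \cite{Arinkin}. We do not use the moduli of curves, the stratification by geometric genus, the action of $J$ on $\oJ$, the dualizing sheaf of $\oJ$, or any theorem on abelian varieties.

(ii) The tools are familiar. M.~S.~Narasimhan and S.~Ramanan used Hecke correspondences to compute cohomology on moduli of vector bundles (\cite{NR}). For sheaves on surfaces, the description of the correspondence as a projectivization, and its study by a Koszul complex, are standard; see \cite{ES,Negut,Jiang}. Compatibility of Poincar\'e sheaves with Hecke operators is part of Langlands duality for Hitchin systems (\cite{DP,Toda}), and Proposition~\ref{pp:hecke} is an elementary case of it. The flag Hilbert schemes of Section~\ref{sc:flags} were used by J.~Rennemo to study the homology of $\oJ$ (\cite{Rennemo}). What appears to be new is the derivation of \eqref{eq:mumford} from these tools, in Section~\ref{sc:proof}.
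\end{remarks*}

\section{Main results}

The ground field $\kk$ is algebraically closed, of any characteristic. Throughout, $C$ is an integral projective curve of arithmetic genus $g$ whose tangent spaces have dimension at most two. We fix a point $c$ of the smooth locus $C^0\subset C$.

By a \emph{family} over a scheme $T$ we mean a $T$-flat coherent sheaf on $C\times T$ whose fibers are torsion-free of rank one. A family is invertible on $C^0\times T$. The degree of a fiber $F$ is $\chi(F)-\chi(O_C)$. Families of degree zero, up to twist by line bundles on $T$, are represented by a projective scheme $\oJ$ (\cite{AK}). Line bundles form the open subscheme $J\subset\oJ$, which is smooth of dimension $g$; its tangent space at $\zeta=[O_C]$ is $\frj=H^1(C,O_C)$. Choose a universal sheaf $\cF$ on $C\times\oJ$, and a universal line bundle $\cL$ on $J\times C$ trivialized along $J\times\{c\}$.

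For a $T$-flat coherent sheaf $G$ on $C\times T$, let $\lambda(G)$ be the determinant of its derived direct image to $T$. This line bundle commutes with base change and is multiplicative in short exact sequences (\cite{KM}). Given a line bundle $L$ on $C\times T$, put
\[
\lambda_L(G)=\lambda(L\otimes G)\otimes\lambda(G)^{-1}.
\]
The \emph{Poincar\'e bundle} $P$ on $J\times\oJ$ is the line bundle whose pullback under $(L,F):T\to J\times\oJ$ is
\begin{equation}
P_{(L,F)}=\lambda_L(F)\otimes\lambda_L(O_{C\times T})^{-1}.
\label{eq:poincare}
\end{equation}
The four sheaves involved have the same Euler characteristic on the fibers, so twisting $L$ or $F$ by a line bundle on $T$ does not change \eqref{eq:poincare}. Note that $P$ is canonically trivial on $\{\zeta\}\times\oJ$.

For any scheme $Y$, we write $p_1$ for the projection $J\times Y\to J$. The following two theorems are due to Arinkin (\cite{Arinkin}); we prove them in Section~\ref{sc:proof}.

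\begin{THEOREM}
There is an isomorphism
\[
Rp_{1,*}P\simeq\det(H^1(C,O_C))\otimes O_\zeta[-g],
\]
where $O_\zeta$ is the sky-scraper sheaf of length one at $\zeta$.
\label{th:main}
\end{THEOREM}

\begin{THEOREM}
For all $i$, we have $H^i(\oJ,O_\oJ)\simeq\bigwedge^iH^1(C,O_C)$, and $H^i(\oJ,P_L)=0$ for every $L\in J$ other than $\zeta$.
\label{th:cohomology}
\end{THEOREM}

\begin{remark*}
In \cite{Arinkin}, Theorem~\ref{th:main} is obtained from its version for the universal curve. We go in the opposite direction, and recover the statement for families in Section~\ref{sc:families}.
\end{remark*}

We rely on the following result of \cite{AIK}. Its second part is needed only in Section~\ref{sc:families}.

\begin{theorem}[Altman, Iarrobino, Kleiman]
The scheme $\oJ$ is integral of dimension $g$, and it is a local complete intersection, hence Cohen--Macaulay. For a flat projective family of integral curves with planar singularities, the relative compactified Jacobian is flat and projective over the base. \qed
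\label{th:AIK}
\end{theorem}

\section{Hecke modifications}

The \emph{Hecke correspondence} is the projectivization of the universal sheaf:
\[
\pi:\cH=\Proj\Sym\cF\to C\times\oJ.
\]
For a morphism $x:T\to C$, let $\gamma_x:T\to C\times T$ be its graph. A $T$-point of $\cH$ consists of a $T$-point $(x,F)$ of $C\times\oJ$ and an invertible quotient $N$ of $\gamma_x^*F$. Equivalently, it is an exact sequence
\begin{equation}
0\to F'\to F\to\gamma_{x,*}N\to0.
\label{eq:modification}
\end{equation}
The last two terms are flat over $T$. Hence $F'$ is flat over $T$ and the sequence stays exact on fibers, so $F'$ is a family of degree $-1$. We obtain a morphism
\[
q:\cH\to\oJ:(F'\subset F)\mapsto F'(c).
\]

Over $C^0\times\oJ$, the sheaf $\cF$ is invertible and $\pi$ is an isomorphism. Let $\sigma:\oJ\to\cH$ be the inverse of $\pi$ over $\{c\}\times\oJ$. It sends $F$ to $(F(-c)\subset F)$, and therefore
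\begin{equation}
\pi\circ\sigma=(c,\id_\oJ),\qquad q\circ\sigma=\id_\oJ.
\label{eq:section}
\end{equation}
We keep the letters $\pi$, $q$, $\sigma$ for the products of these maps with $\id_J$. For a sheaf $G$ on $J\times C$, we write $G\boxtimes P$ for the tensor product of the pullbacks of $G$ and $P$ to $J\times C\times\oJ$.

\begin{proposition}
On $J\times\cH$, we have $q^*P\simeq\pi^*(\cL^{-1}\boxtimes P)$.
\label{pp:hecke}
\end{proposition}
\begin{proof}
Take $T=J\times\cH$, with the universal sequence \eqref{eq:modification}, and let $L$ be the pullback of $\cL$ to $C\times T$. Since $\lambda(\gamma_{x,*}N)=N$, we have $\lambda_L(\gamma_{x,*}N)=\gamma_x^*L$. Thus
\[
\lambda_L(F)\simeq\lambda_L(F')\otimes\gamma_x^*L.
\]
The quotient $F'(c)/F'$ is a line bundle on $\{c\}\times T$, where $L$ is trivial. The same computation therefore gives $\lambda_L(F'(c))\simeq\lambda_L(F')$. By \eqref{eq:poincare}, we get $P_{(L,F'(c))}\simeq\gamma_x^*L^{-1}\otimes P_{(L,F)}$, as claimed.
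\end{proof}

\section{Flags of ideals}\label{sc:flags}

The aim of this section is to bound $\dim\cH$. For $n\ge1$, let $\Hilb_n$ be the scheme of ideals $I'\subset\kk[[u,v]]$ of colength $n$. Let $\Fl_n$ be the scheme of pairs of ideals $I'\subset I$ of colengths $n$ and $n-1$.

\begin{proposition}
$\dim\Hilb_n\le\dim\Fl_n\le n-1$.
\label{pp:flags}
\end{proposition}
\begin{proof}
The map $\Fl_n\to\Hilb_n$ is onto, because $\kk[[u,v]]/I'$ has a submodule of length one. This gives the first inequality.

Fix a line $\ell\subset\kk^n$. Let $A$ be the algebra of matrices preserving $\ell$, and let $A^\times$ be its group of units. A nilpotent $X\in A$ kills $\ell$. Choose a basis of $\ker X$ that contains a generator of $\ell$ and is compatible with the filtration by the subspaces $\ker X\cap\operatorname{im}X^j$, and extend it to a Jordan basis. We see that the $A^\times$-conjugacy class of $X$ is determined by the Jordan type of $X$ and the size of the block containing $\ell$. In particular, there are finitely many nilpotent classes.

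Let $A_X\subset A$ be the centralizer of $X$. The stabilizer of $X$ in $A^\times$ is open in $A_X$, so the class of $X$ has dimension $\dim A-\dim A_X$. The nilpotent elements form a proper closed subset of the vector space $A_X$, since $1\in A_X$. Hence the commuting nilpotent pairs $(X,Y)$ in $A$ form a variety of dimension at most $\dim A-1$.

Now consider triples $(X,Y,e)$, where $(X,Y)$ is such a pair and $e\in\kk^n$ is a cyclic vector for it. They form a variety of dimension at most $\dim A-1+n$, which maps to $\Fl_n$ by
\[
I'=\{f:f(X,Y)e=0\},\qquad I=\{f:f(X,Y)e\in\ell\}.
\]
The fiber over $(I'\subset I)$ consists of the linear isomorphisms $\kk[[u,v]]/I'\to\kk^n$ taking $I/I'$ to $\ell$. It is non-empty of dimension $\dim A$, and the second inequality follows.
\end{proof}

\begin{remark*}
This bound is known, as is the method of commuting matrices: see \cite{Baranovsky} for $\Hilb_n$, and \cite{BE} for much finer results on flags.
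\end{remark*}

\begin{corollary}
$\dim\cH\le g+1$.
\label{co:dimension}
\end{corollary}
\begin{proof}
Let $\Fl(C)$ be the scheme of pairs of ideals $I'\subset I\subset O_C$ of colengths $g+1$ and $g$. Consider the pairs for which $O_C/I'$ is supported at exactly $m$ points, with lengths $n_1,\dots,n_m$, the first point being the support of $I/I'$. Every completed local ring of $C$ is a quotient of $\kk[[u,v]]$. So once the points are fixed, these pairs embed into $\Fl_{n_1}\times\Hilb_{n_2}\times\dots\times\Hilb_{n_m}$, which has dimension at most $g+1-m$ by Proposition~\ref{pp:flags}. The points depend on $m$ parameters. Thus $\dim\Fl(C)\le g+1$.

Fix a line bundle $M$ of degree $g$ on $C$. A flat family of sheaves of length one is a line bundle on a graph, so there is a morphism
\[
\Fl(C)\to\cH:(I'\subset I)\mapsto(I'\otimes M\subset I\otimes M).
\]
It suffices to show that it is onto. The curve $C$ is Gorenstein, so $\omega_C$ is a line bundle of degree $2g-2$. For $F\in\oJ$, we have $\chi(F\otimes M^{-1}\otimes\omega_C)=-1$, and Serre duality on $C$ gives
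\[
\Hom(F,M)=H^1(C,F\otimes M^{-1}\otimes\omega_C)^*\ne0.
\]
A non-zero map $F\to M$ is injective. It identifies $F$ with $I\otimes M$ for an ideal $I$ of colength $g$, and any $F'\subset F$ of colength one with $I'\otimes M$ for some $I'\subset I$.
\end{proof}

\section{Cohomology of the Hecke correspondence}

\begin{proposition}
The natural map $O_{C\times\oJ}\to R\pi_*O_\cH$ is an isomorphism.
\label{pp:acyclic}
\end{proposition}
\begin{proof}
We work near a closed point $(x,F)\in C\times\oJ$. Since $C$ is planar, a neighborhood of $x$ in $C$ is a closed subscheme of a smooth surface $S$. Regard $\cF$ as a sheaf on $S\times\oJ$, and choose a surjection $O^r\to\cF$ near $(x,F)$.

As $\cF$ is flat over $\oJ$, the kernel of this surjection is flat over $\oJ$, and it restricts to $\ker(O_S^r\to F)$ on $S\times\{F\}$. The stalk $F_x$ is a torsion module of depth one over the regular two-dimensional ring $O_{S,x}$. By the Auslander--Buchsbaum formula, $\ker(O_S^r\to F)$ is free of rank $r$ at $x$. The fiberwise flatness criterion now gives an exact sequence
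\[
0\to O_W^r\to O_W^r\to\cF|_W\to0
\]
on some affine neighborhood $W\subset S\times\oJ$ of $(x,F)$.

Consequently, the part $\cH_W$ of $\cH$ lying over $W$ is cut out in $\PP=\PP^{r-1}\times W$ by $r$ sections of $O(1)$. By Theorem~\ref{th:AIK}, $\PP$ is Cohen--Macaulay of pure dimension $g+1+r$. By Corollary~\ref{co:dimension}, $\dim\cH_W\le g+1$. Hence the sections form a regular sequence at each point of $\cH_W$, and the ideal $\cI$ of $\cH_W$ has the Koszul resolution
\[
0\to E_r\to\dots\to E_1\to\cI\to0,\qquad E_j=O_\PP(-j)^{\oplus\binom rj}.
\]

Let $i\ge1$. Then $H^{i+j-1}(\PP,E_j)=0$ for $1\le j\le r$. Indeed, for $j<r$ the sheaf $O(-j)$ has no cohomology, and for $j=r$ the degree exceeds $r-1$. Therefore $H^i(\PP,\cI)=0$. It follows that $H^i(\cH_W,O)=0$ for $i\ge1$, and that $H^0(W,O)\to H^0(\cH_W,O)$ is onto.

We have shown that $R^i\pi_*O_\cH=0$ for $i\ge1$ and that $O_{C\times\oJ}\to\pi_*O_\cH$ is surjective. This map is also injective, because $C\times\oJ$ is integral and $\pi$ is an isomorphism over $C^0\times\oJ$.
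\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

Put $K=Rp_{1,*}P$ and $K^i=R^ip_{1,*}P$.

\begin{proposition}
The ideal sheaf of the point $\zeta\in J$ annihilates every $K^i$.
\label{pp:annihilator}
\end{proposition}
\begin{proof}
The line bundle $Q=\cL^{-1}\boxtimes P$ restricts to $P$ on $J\times\{c\}\times\oJ$. We claim that the restriction map
\begin{equation}
R^ip_{1,*}Q\to K^i
\label{eq:restriction}
\end{equation}
is surjective. By \eqref{eq:section}, it is the composition
\[
R^ip_{1,*}Q\xrightarrow{\ \pi^*\ }R^ip_{1,*}(\pi^*Q)\xrightarrow{\ \sigma^*\ }R^ip_{1,*}(\sigma^*\pi^*Q).
\]
The first arrow is an isomorphism by Proposition~\ref{pp:acyclic}, flat base change and the projection formula. In the second, Proposition~\ref{pp:hecke} lets us replace $\pi^*Q$ by $q^*P$. Then $q^*$ is a right inverse of $\sigma^*$, because $q\circ\sigma=\id$. This proves the claim.

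Next, consider the exact sequence
\begin{equation}
0\to\cL^{-1}(-c)\to\cL^{-1}\to O_{J\times\{c\}}\to0
\label{eq:evaluation}
\end{equation}
on $J\times C$. Line bundles of degree $-1$ on $C$ have no sections. Hence
\[
Rp_{1,*}\cL^{-1}(-c)=E[-1]
\]
for a vector bundle $E$ on $J$. The connecting homomorphism of \eqref{eq:evaluation} is a section $s:O_J\to E$, and both $E$ and $s$ commute with base change.

Apply the K\"unneth formula $Rp_{1,*}(G\boxtimes P)=Rp_{1,*}G\otimes^LK$ to the terms $G$ of \eqref{eq:evaluation}. We get an exact sequence
\[
R^ip_{1,*}Q\to K^i\xrightarrow{\ s\otimes\id\ }E\otimes K^i,
\]
whose first arrow is \eqref{eq:restriction}. By the claim, $s\otimes\id=0$. In other words, $K^i$ is annihilated by the ideal of the zero scheme $Z\subset J$ of $s$.

It remains to see that $Z$ is contained in the reduced point $\zeta$. Let $U\subset Z$ be an affine open subscheme. The connecting homomorphism vanishes over $U$, so the section $1$ of $O_{U\times\{c\}}$ lifts to a section of $\cL^{-1}$ on $U\times C$. On each fiber, the lift is a non-zero section of a line bundle of degree zero on an integral curve, so it vanishes nowhere. Thus $\cL$ is trivial on $U\times C$. By the universal property of $J$, the embedding $U\to J$ factors through $\zeta$.
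\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:cohomology}]
By Proposition~\ref{pp:annihilator}, each $K^b$ is a vector space placed at $\zeta$. Since $\dim\oJ=g$, it is zero for $b>g$. As $J$ is smooth with tangent space $\frj$ at $\zeta$, we have $\Tor_a^{O_J}(K^b,O_\zeta)=K^b\otimes\bigwedge^a\frj^*$. Base change to $\zeta$ therefore gives a spectral sequence
\begin{equation}
E_2^{-a,b}=K^b\otimes\bigwedge\nolimits^a\frj^*\ \Longrightarrow\ H^{b-a}(\oJ,O_\oJ),\qquad0\le a\le g.
\label{eq:spectral}
\end{equation}

Since $H^0(\oJ,O_\oJ)=\kk$, not all $K^b$ vanish. Take the least $b$ with $K^b\ne0$. The term $E_2^{-g,b}$ lies in the leftmost column and the lowest non-zero row. It meets no non-zero differential and is the only non-zero term in its total degree. Hence
\[
H^{b-g}(\oJ,O_\oJ)=K^b\otimes\det(\frj)^{-1}\ne0.
\]
This forces $b\ge g$. So $b=g$, the only non-zero cohomology sheaf of $K$ is $K^g$, and $K^g\otimes\det(\frj)^{-1}=\kk$. This is Theorem~\ref{th:main}.

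Now \eqref{eq:spectral} reads $H^i(\oJ,O_\oJ)=\det(\frj)\otimes\bigwedge^{g-i}\frj^*=\bigwedge^i\frj$, while base change to $L\ne\zeta$ gives $H^i(\oJ,P_L)=0$. This is Theorem~\ref{th:cohomology}.
\end{proof}

\section{Families of curves}\label{sc:families}

Let $f:\cC\to B$ be a flat projective morphism of Noetherian $\kk$-schemes whose geometric fibers are integral curves of genus $g$ with planar singularities. Let $\cJ\subset\overline\cJ$ be the relative Jacobian and its compactification. The scheme $\cJ$ is smooth over $B$, and its zero section $\zeta:B\to\cJ$ has normal bundle $\frj=R^1f_*O_\cC$. Universal sheaves exist \'etale locally on $B$. Since \eqref{eq:poincare} is insensitive to twists, it defines a line bundle $P$ on $\cJ\times_B\overline\cJ$, trivialized along $\zeta(B)\times_B\overline\cJ$.

\begin{theorem}
For the projection $p_1:\cJ\times_B\overline\cJ\to\cJ$, there is an isomorphism
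\[
Rp_{1,*}P\simeq\zeta_*\det(\frj)[-g]
\]
compatible with base change.
\label{th:families}
\end{theorem}
\begin{proof}
By Theorem~\ref{th:AIK}, $p_1$ is flat and proper. Hence $K=Rp_{1,*}P$ is a perfect complex that commutes with base change. The sheaf $\zeta_*O_B$ is also perfect, because $\zeta$ is a regular embedding, and its derived dual is
\begin{equation}
(\zeta_*O_B)^\vee=R\HOM(\zeta_*O_B,O_\cJ)=\zeta_*\det(\frj)[-g].
\label{eq:dual}
\end{equation}
Let $\phi:K^\vee\to\zeta_*O_B$ correspond to the function $1$ under the identifications
\[
\Hom(K^\vee,\zeta_*O_B)=H^0(B,L\zeta^*K)=H^0(\overline\cJ,O_{\overline\cJ}).
\]
The construction of $\phi$ commutes with base change. Over a geometric point of $B$, Theorem~\ref{th:main} and \eqref{eq:dual} show that $K^\vee\simeq O_\zeta$. There $\phi$ is a non-zero map between sheaves of length one, hence an isomorphism. The cone of $\phi$ is thus a perfect complex all of whose derived fibers vanish, and it is zero by Nakayama's lemma. Dualizing $\phi$ and using \eqref{eq:dual} completes the proof.
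\end{proof}

\begin{remark*}
Being compatible with base change, this isomorphism descends to families over algebraic stacks. In particular, it holds for the universal curve, which is the form of the theorem proved in \cite{Arinkin}.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{AIK}
A.~Altman, A.~Iarrobino, and S.~Kleiman.
Irreducibility of the compactified Jacobian.
In \emph{Real and complex singularities (Oslo, 1976)}, pages 1--12. Sijthoff and Noordhoff, 1977.

\bibitem{AK}
A.~Altman and S.~Kleiman.
Compactifying the Picard scheme.
\emph{Adv. Math.}, 35:50--112, 1980.

\bibitem{Arinkin}
D.~Arinkin.
Cohomology of line bundles on compactified Jacobians.
\emph{Math. Res. Lett.}, 18:1215--1226, 2011. arXiv:0705.0190.

\bibitem{AF}
D.~Arinkin and R.~Fedorov.
Partial Fourier--Mukai transform for integrable systems with applications to Hitchin fibration.
\emph{Duke Math. J.}, 165, 2016. arXiv:1408.0984.

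\bibitem{Baranovsky}
V.~Baranovsky.
The variety of pairs of commuting nilpotent matrices is irreducible.
\emph{Transform. Groups}, 6:3--8, 2001.

\bibitem{BE}
M.~Bulois and L.~Evain.
Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras.
\emph{J. Lie Theory}, 26, 2016. arXiv:1306.4838.

\bibitem{DP}
R.~Donagi and T.~Pantev.
Langlands duality for Hitchin systems.
\emph{Invent. Math.}, 189:653--735, 2012.

\bibitem{ES}
G.~Ellingsrud and S.~A. Str{\o}mme.
An intersection number for the punctual Hilbert scheme of a surface.
\emph{Trans. Amer. Math. Soc.}, 350:2547--2552, 1998.

\bibitem{EGK}
E.~Esteves, M.~Gagn\'e, and S.~Kleiman.
Autoduality of the compactified Jacobian.
\emph{J. London Math. Soc. (2)}, 65:591--610, 2002.

\bibitem{Jiang}
Q.~Jiang.
Derived projectivizations of complexes.
arXiv:2202.11636.

\bibitem{KM}
F.~Knudsen and D.~Mumford.
The projectivity of the moduli space of stable curves. I. Preliminaries on ``det'' and ``Div''.
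\emph{Math. Scand.}, 39:19--55, 1976.

\bibitem{MRV}
M.~Melo, A.~Rapagnetta, and F.~Viviani.
Fourier--Mukai and autoduality for compactified Jacobians. I.
\emph{J. Reine Angew. Math.}, 755, 2019. arXiv:1207.7233.

\bibitem{Mumford}
D.~Mumford.
\emph{Abelian varieties}.
Oxford University Press, 1970.

\bibitem{NR}
M.~S. Narasimhan and S.~Ramanan.
Deformations of the moduli space of vector bundles over an algebraic curve.
\emph{Ann. of Math. (2)}, 101:391--417, 1975.

\bibitem{Negut}
A.~Negu\c{t}.
Hecke correspondences for smooth moduli spaces of sheaves.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 135, 2022. arXiv:1804.03645.

\bibitem{Rennemo}
J.~V. Rennemo.
Homology of Hilbert schemes of points on a locally planar curve.
\emph{J. Eur. Math. Soc.}, 20, 2018. arXiv:1308.4104.

\bibitem{Toda}
Y.~Toda.
A proof of Dolbeault geometric Langlands for $\mathrm{GL}_2$ with reduced spectral curves.
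arXiv:2602.09359.

\end{thebibliography}

\end{document}
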